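\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\To}{\longrightarrow}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title[Basis theorems]{Basis theorems for Rosenthal compacta and first countable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Proper Forcing Axiom, we prove Gruenhage's basis conjecture and Fremlin's conjecture within the continuous images of Rosenthal compacta, and we characterize the Rosenthal compacta that omit the split interval. From a partition theorem that extends Moore's coloring theorem for Aronszajn trees, we deduce that every uncountable first countable regular space has an uncountable submetrizable subspace, and that no Aronszajn compactum is perfectly normal.
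\end{abstract}

\maketitle

\section{Introduction}

All spaces are regular and Hausdorff. Rosenthal compacta are the spaces homeomorphic to pointwise compact sets of functions of the first Baire class on a Polish space. Todorcevic \cite{1BC} found a basis of three elements for the separable non-metrizable ones, and Avil\'es and Todorcevic \cite{AT} found a finite basis in each finite open degree. These results are definable counterparts of two conjectures about the Proper Forcing Axiom (PFA), surveyed in \cite{GruProblems,GM}. Gruenhage's conjecture says that every uncountable space contains an uncountable set of reals with the usual, the Sorgenfrey or the discrete topology. Fremlin's conjecture says that every perfectly normal compact space has an at most two-to-one continuous map onto a metrizable space.

Gruenhage \cite{Gru} proved his conjecture for cometrizable spaces, and Farhat \cite{Farhat} for subspaces of zero-dimensional monotonically normal compacta. For arbitrary spaces it is refuted by Moore's L-space \cite{Lspace}, on which every continuous real function has countable range. Fremlin's conjecture is proved in \cite{1BC} for Rosenthal compacta, with no extra axioms.

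The results of \cite{1BC,AT} concern closed subspaces. Our first theorem concerns arbitrary subspaces of arbitrary continuous images, which need not be definable in any sense. Recall that a network is a family of sets such that every open set is a union of some of them.

\begin{thm}[PFA]\label{trichotomy}
Let $X$ be a subspace of a continuous image of a Rosenthal compactum. Then $X$ has a countable network, or it has an uncountable discrete subspace, or it contains a copy of an uncountable subspace of the Sorgenfrey line. If $X$ is uncountable, then it contains an uncountable set of reals with the usual, the Sorgenfrey or the discrete topology.
\end{thm}

By Baumgartner's theorem on $\aleph_1$-dense sets of reals \cite{Baumgartner}, the uncountable spaces of this class therefore have a basis of three elements.

\begin{thm}[PFA]\label{twotoone}
A continuous image of a Rosenthal compactum without uncountable discrete subspaces has an at most two-to-one continuous map onto a metrizable space.
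\end{thm}

In contrast with the theorem of \cite{1BC}, this fails under the Continuum Hypothesis. At the end of \cite{AT}, the authors ask for a characterization of the Rosenthal compacta that do not contain the split interval. We obtain the following one.

\begin{thm}\label{split}
Consider these properties of a Rosenthal compactum $K$.
\begin{enumerate}
\item $K$ contains no copy of the split interval.
\item $K$ contains no copy of an uncountable subspace of the Sorgenfrey line.
\item Every subspace of $K$ has either a countable network or an uncountable discrete subspace.
\end{enumerate}
The first two are equivalent, and under PFA all three are.
\end{thm}

Our second main result makes no reference to the first Baire class. It says that the behavior of Moore's space cannot occur among first countable spaces, nor inside compacta of countable tightness. A space is submetrizable if it has a coarser metrizable topology.

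\begin{thm}[PFA]\label{submetrizable}
Let $X$ be an uncountable space which is first countable, or is a subspace of a compact space of countable tightness. Then $X$ has an uncountable discrete subspace or a continuous real function with uncountable range. In particular, $X$ has an uncountable submetrizable subspace.
\end{thm}

This gives Fremlin's conjecture for the compacta built in $\omega_1$ steps by splitting countably many points at a time. For a compact $K\subset[0,1]^{\omega_1}$, let $\pi_\alpha:K\To K_\alpha$ be the projection onto its image in $[0,1]^\alpha$.

\begin{thm}[PFA]\label{towers}
Let $K\subset[0,1]^{\omega_1}$ be a perfectly normal compact space. Suppose that for all $\alpha<\beta$ in some uncountable set $C\subset\omega_1$, the projection $K_\beta\To K_\alpha$ has only countably many nontrivial fibers. Then some $\pi_\alpha$ is at most two-to-one.
\end{thm}

Hart and Kunen \cite{HK} constructed perfectly normal Aronszajn compacta from $\diamondsuit$, and left open whether one exists in ZFC. Theorem~\ref{towers} implies that there is none under PFA.

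Theorem~\ref{submetrizable} follows from a general partition theorem, Theorem~\ref{partition}. Here is another instance of it. We view a tree as a set of transfinite sequences closed under restrictions, so that meets $x\wedge y$ and a lexicographic order are defined.

\begin{thm}[PFA]\label{trees}
Let $X$ be an uncountable antichain of an Aronszajn tree and $m<\omega$. For each $x\in X$, let $\varphi_x$ be a coloring of the predecessors of $x$ with $m$ colors. Then there are an uncountable $A\subset X$ and colors $i,j$ such that $\varphi_x(x\wedge y)=i$ and $\varphi_y(x\wedge y)=j$ whenever $x<_{lex}y$ belong to $A$.
\end{thm}

When all the $\varphi_x$ are restrictions of one coloring of the tree, this is the statement that Moore \cite{Five} proved in order to obtain the five element basis for the uncountable linear orders; see also \cite{VV}. Our argument does not use that theorem.

Section~\ref{sectionrank} contains two facts on Rosenthal compacta, essentially due to Godefroy and Bourgain. In Section~\ref{sectionsub} we prove Theorem~\ref{trichotomy} by induction on a rank, each step being a coloring argument like those of \cite{Gru} and \cite[Chapter 8]{PP} for cometrizable spaces. Sections~\ref{sectionprofiles} and~\ref{sectionmain} are independent of this and prove the partition theorem. They use Todorcevic's method of models as side conditions \cite{PP}, and they adapt the maximal filter technique used to find copies of $\omega_1$ in countably compact spaces \cite{Balogh,Dow}. That technique takes the place of the Mapping Reflection Principle in \cite{Five}. Theorems~\ref{submetrizable} and~\ref{trees} are deduced in Section~\ref{sectionfirst}, and the results on compact spaces in Section~\ref{sectionclass}. We close with some questions.

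\section{Rosenthal compacta and the separation rank}\label{sectionrank}

We write $B_1(Z)$ for the first Baire class functions on $Z$ with the pointwise topology. Rosenthal compacta are sequentially compact and countably tight \cite{BFT}. The first lemma represents such a space so that every continuous function is an evaluation, cf.\ \cite{Godefroy}.

\begin{lem}\label{representation}
Let $D$ be a countable dense subset of a Rosenthal compactum $K$. Then $K$ embeds in $B_1(Z)$, for a Polish space $Z$, in such a way that the elements of $D$ are continuous on $Z$, and every continuous $h:K\To[0,1]$ has the form $h(f)=f(z)$ for some $z\in Z$.
\end{lem}

\begin{proof}
Let $K\subset B_1(Y)$. After refining the Polish topology of $Y$, the elements of $D$ are continuous \cite[13.A]{Kechris}. Let $\Phi$ be the countable set of rational polynomials in finitely many variables, truncated to $[-1,1]$. Let $W$ be the topological sum, over $\phi\in\Phi$, of the spaces $Y^{n}$, where $n$ is the number of variables of $\phi$. Put $Z=W^\omega$, and for $z=(\phi_k,\bar y_k)_{k<\omega}$ define
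$$\hat f(z)=\sum_{k<\omega}2^{-k}\phi_k(f(\bar y_k)).$$
The series converges uniformly. Hence $\hat f\in B_1(Z)$, it is continuous when $f\in D$, and $f\mapsto\hat f$ is continuous. By the Stone-Weierstrass theorem, a continuous $h:K\To[-1,1]$ is within $1/2$ of some $h_0(f)=\phi_0(f(\bar y_0))$. Repeating this with $2(h-h_0)$, and so on, we get $z$ with $h(f)=\hat f(z)$ for all $f$. This also shows that $f\mapsto\hat f$ is injective.
\end{proof}

For $f\in B_1(Z)$, define closed sets by $F^0(f)=Z$,
$$F^{\xi+1}(f)=\overline{F^\xi(f)\cap\{f<1/3\}}\cap\overline{F^\xi(f)\cap\{f>2/3\}},$$
and intersections at limit stages. The next argument goes back to \cite{Bourgain}.

\begin{lem}\label{bounded}
For $K\subset B_1(Z)$ as in Lemma~\ref{representation}, there is $\alpha<\omega_1$ such that $F^\alpha(f)=\emptyset$ for all $f\in K$.
\end{lem}

\begin{proof}
Fix a complete metric and a countable base on $Z$. A configuration of length $n$ consists of $d_0,\ldots,d_{n-1}\in D$ and nonempty open sets $O_s$, $s\in2^{\leq n}$, with $O_\emptyset=Z$, such that for $|s|<n$:
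\begin{itemize}
\item $O_{s^\frown i}$ is basic, has diameter at most $2^{-|s|}$, and has closure inside $O_s$;
\item $d_{|s|}<1/3$ on $O_{s^\frown0}$ and $d_{|s|}>2/3$ on $O_{s^\frown1}$.
\end{itemize}
The configurations form a countable tree. An infinite branch would give a sequence $(d_n)$ with no pointwise convergent subsequence, so the tree is well founded, and its rank is countable.

Fix $f\in K$. We show by induction that a configuration of length $n$ has rank at least $\xi$ if each $O_s$, $s\in2^n$, meets $F^\xi(f)$. Only the successor step needs a proof. If each $O_s$ meets $F^{\xi+1}(f)$, choose two points in each $O_s\cap F^\xi(f)$, one with $f<1/3$ and one with $f>2/3$. Some $d_n\in D$ satisfies the same inequalities at these finitely many points, hence on small neighborhoods of them. This gives an extension of rank at least $\xi$. So any $\alpha$ above the rank of the root works.
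\end{proof}

For $f\in K$ and $z\in Z$, let $\rho(f,z)$ be the $\xi<\alpha$ with $z\in F^\xi(f)\setminus F^{\xi+1}(f)$.

\section{Subspaces of continuous images}\label{sectionsub}

Call a relation $R\subset S\times S$ \emph{open} if it is a countable union of rectangles. When $|S|\leq\mathfrak c$, such a relation is open for some separable metrizable topology on $S$. So the Open Coloring Axiom (OCA) of \cite[Chapter 8]{PP}, which follows from PFA, gives the following alternative:
\begin{itemize}
\item either there is an uncountable \emph{clique}, a set in which any two distinct elements are related by $R$ in at least one direction,
\item or $S$ is a countable union of \emph{free} sets, in which no two distinct elements are related.
\end{itemize}
We need two standard consequences.

\begin{lem}[OCA]\label{oca}
Let $A\subset\mathbb R$ be uncountable.
\begin{enumerate}
\item If $R$ is an open relation on $A$, there is an uncountable $B\subset A$ such that $R$ contains all or none of the pairs $(s,t)\in B^2$ with $s<t$.
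\item Given countably many subsets of $A$, there is an uncountable $B\subset A$ on which all of them are relatively open for the usual topology.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply OCA to $\{(s,t)\in R:s<t\}$. For (2), code membership in the given sets by a function $\varphi$ from $A$ to the Cantor set in $\mathbb R$. By (1), $\varphi$ is monotone on an uncountable set, from which we remove the countably many discontinuities.
\end{proof}

Until the end of Lemma~\ref{second} we assume OCA, and $X$ is a subspace of $p(K)$, where $p$ is continuous and $K\subset B_1(Z)$ is as in Lemma~\ref{representation}. By choosing one preimage for each point, we regard the elements of $X$ as functions in $K$. The topology of $X$ is still the one inherited from $p(K)$.

A \emph{task} is a pair $(f,z)\in X\times Z$ such that evaluation at $z$ is continuous on $X$ and $f(z)\notin[1/3,2/3]$. Its rank is $\rho(f,z)$. If $f(z)<1/3$, we put
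$$U(f,z)=\{g\in X:g(z)<1/3\},\qquad W(f,z)=\{g\in X:g(z)\leq2/3\},$$
and if $f(z)>2/3$, we put
$$U(f,z)=\{g\in X:g(z)>2/3\},\qquad W(f,z)=\{g\in X:g(z)\geq1/3\}.$$
Both are neighborhoods of $f$. By Lemma~\ref{representation}, every neighborhood of $f$ contains some $W(f,z)$. Observe that
$$(\star)\qquad\text{if } g\notin W(f,z),\text{ then }(g,z)\text{ is a task and }W(g,z)=X\setminus U(f,z).$$

\begin{lem}\label{pieces}
The tasks of rank $\xi$ are a countable union of sets $S$ with this property: if $(f,z),(g,w)\in S$ and $g\notin W(f,z)$, then $\rho(g,z)<\xi$.
\end{lem}

\begin{proof}
By symmetry, consider only the tasks with $f(z)<1/3$. As $z\in F^\xi(f)\setminus F^{\xi+1}(f)$, there is a basic open $O\ni z$ such that $f\leq2/3$ on $O\cap F^\xi(f)$. Group the tasks according to $O$. If $(f,z)$ and $(g,w)$ are in the same group and $g(z)>2/3$, then $z\notin F^\xi(g)$.
\end{proof}

\begin{lem}\label{first}
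Either $X$ has a countable network, or some uncountable $A\subset X$ can be identified, as a set, with a set of reals so that $\{g\in A:g\geq f\}$ is a neighborhood of $f$ in $A$ for every $f\in A$.
\end{lem}

\begin{proof}
Suppose that there is no such $A$. Say that a set $N$ solves the task $(f,z)$ if $f\in N\subset W(f,z)$. We prove by induction on $\xi<\alpha$ that countably many sets solve all tasks of rank $\xi$. Since $\alpha$ is countable, this yields a countable network.

Let $\N$ be a countable family solving all tasks of smaller rank, and let $S$ be one of the sets of Lemma~\ref{pieces}. Declare $(f,z)\mathrel R(g,w)$ if there is $N\in\N$ with $g\in N$ and $N\cap U(f,z)=\emptyset$. This is an open relation on $S$. By $(\star)$ and Lemma~\ref{pieces},
$$g\notin W(f,z)\ \Longrightarrow\ (f,z)\mathrel R(g,w)\ \Longrightarrow\ g\notin U(f,z).$$

Suppose that there is an uncountable clique. Its tasks have distinct first coordinates. Identify it with a set of reals. Using Lemma~\ref{oca}(1), and reversing the order if necessary, we get an uncountable subset on which $s\mathrel Rt$ whenever $t<s$. The first coordinates of this subset form a set $A$ as in the statement, a contradiction.

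Thus $S$ is a countable union of free sets. The set of first coordinates of a free set solves all the tasks in it.
\end{proof}

\begin{lem}\label{second}
If $A$ is as in Lemma~\ref{first} and has no uncountable discrete subspace, then some uncountable subset of $A$ carries the Sorgenfrey topology.
\end{lem}

\begin{proof}
We repeat the induction, now for the tasks with $f\in A$, and saying that $N\subset A$ solves $(f,z)$ if $f\in N$ and $N\cap[f,\infty)\subset W(f,z)$. Take $\N$ and $S$ as before. Declare $(f,z)\mathrel R(g,w)$ if $f<g$ and there are $N\in\N$ and a rational $q<g$ such that
$$g\in N\quad\text{and}\quad N\cap(q,\infty)\cap U(f,z)=\emptyset.$$
This relation is open. The first coordinates of a clique are distinct, and they are isolated from each other by the neighborhoods $U(f,z)\cap[f,\infty)$. So $S$ is a countable union of free sets $C$.

Let $A_C$ be the set of first coordinates of $C$. Let $E_C$ be the countable set of the points that are the maximum of $N\cap A_C$ for some $N\in\N$. We claim that if $(f,z)\in C$, $g\in A_C\setminus E_C$ and $f<g$, then $g\in W(f,z)$. Otherwise $(g,z)$ is a task of smaller rank, and by $(\star)$ there is $N\in\N$ with $g\in N$ and $N\cap[g,\infty)\cap U(f,z)=\emptyset$. As $g\notin E_C$, there is $(g',w')\in C$ with $g<g'\in N$. A rational between $g$ and $g'$ shows that $(f,z)\mathrel R(g',w')$, which is impossible. Therefore $A_C\setminus E_C$ and the singletons of $E_C$ solve all tasks in $C$. This completes the induction.

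We now have a countable family that solves all tasks. By Lemma~\ref{oca}(2), its members are relatively open, for the usual topology, on an uncountable $B\subset A$. So every neighborhood of a point $f$ in $B$ contains some $B\cap[f,q)$ with $q>f$. By regularity, each $f\in B$ has a closed neighborhood $V_f$ in $B$ with
$$B\cap[f,q_f)\subset V_f\subset[f,\infty)$$
for a rational $q_f>f$. On an uncountable $B'\subset B$ the number $q_f$ is constant. Then $B'\cap[f,\infty)=B'\cap V_f$ is closed in $B'$ for $f\in B'$, and it is also open. Removing the countably many points of $B'$ that are isolated on the right, we obtain a set with the Sorgenfrey topology.
\end{proof}

An L-space is a hereditarily Lindel\"of space that is not separable. A space that is not hereditarily separable contains an L-space or an uncountable discrete set. Szentmikl\'ossy \cite{Sz} proved from $\mathrm{MA}_{\aleph_1}$, a consequence of PFA, that no L-space is first countable or embeds in a compactum of countable tightness.

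\begin{proof}[Proof of Theorem~\ref{trichotomy}]
Suppose that $X$ has no uncountable discrete subspace. Countable tightness passes to continuous images of compacta, so $X$ is separable by Szentmikl\'ossy's theorem. Hence $X$ lies in the image of a separable Rosenthal compactum, and Lemmas~\ref{first} and~\ref{second} give the first statement.

For the second, let $X$ be uncountable with a countable network. Countably many continuous functions separate its points, so one of them is injective on an uncountable set. Identify this set with its image and apply Lemma~\ref{oca}(2) to the network. On the resulting uncountable set, the function is a homeomorphism onto its image.
\end{proof}

\section{Rectangular systems and profiles}\label{sectionprofiles}

From now on, an \emph{ideal} is a proper $\sigma$-ideal of subsets of a set. It need not contain the singletons. Its members are called null, and the other sets positive. A set $Z$ \emph{splits} $F$ if $F$ meets both $Z$ and its complement. The \emph{atoms} of a family of subsets of $X$ are the maximal subsets of $X$ that no member of the family splits.

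\begin{defn}
A \emph{rectangular system} consists of sets $X$ and $\A$, a family $\Z$ of subsets of $X$, a natural number $m$ and, for each $a\in\A$, a nonempty $F_a\subset X$ and a function $c_a:X\To m$, with the following properties.
\begin{itemize}
\item[(R1)] Every countable subfamily of $\Z$ has countably many atoms, and for uncountably many $a$ the set $F_a$ is contained in one of these atoms.
\item[(R2)] For every ideal on $X$, there is a countable family of positive sets from $\Z$ such that each $c_a$ is constant on one of them.
\item[(R3)] For every ideal on $\A$, the set $X$ is a countable union of sets $Z\in\Z$ such that $\{a:c_a\text{ is constant on }Z\}$ is positive.
\end{itemize}
\end{defn}

\begin{thm}[PFA]\label{partition}
For every rectangular system there are an uncountable $A\subset\A$ and a set $I$ of at most two colors such that $c_a(F_b)\subset I$ for all distinct $a,b\in A$.
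\end{thm}

This section contains the part of the proof that is carried out in ZFC. Fix the system, a point $x_a\in F_a$ for each $a$, and a sufficiently large regular cardinal $\theta$. The letter $N$ now denotes a countable elementary submodel of $H(\theta)$ that contains the system and the map $a\mapsto x_a$. A subset of $X$ is \emph{$N$-small} if no member of $\Z\cap N$ splits it, and $a\in\A$ is $N$-small if $F_a$ is. Consider the compact space
$$\Omega=(m\times m)^{\A\times\A}.$$
We write its elements as pairs $u=(u^0,u^1)$ of functions into $m$. A profile will prescribe the colors between elements of $\A$ and suitable reflections of them inside $N$.

\begin{defn}
An \emph{$N$-profile} is an element $u\in\Omega$ that satisfies the following, for all $N$-small $a,a',a'',a_1,\ldots,a_n$.
\begin{itemize}
\item[(P1)] If $F_{a'}\cup F_{a''}$ is $N$-small, then $u(a,a')=u(a,a'')$.
\item[(P2)] If $F_{a'}\subset Z\in\Z\cap N$ and $c_a\equiv k$ on $Z$, then $u(a,a')=(k,k)$.
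\item[(P3)] Let $\I\in N$ be an ideal on $\A^n$ such that $(a_1,\ldots,a_n)\notin\bigcup(\I\cap N)$. Then there are a positive set $Y\in N$ and sets $Z_{il},Z'_{il}\in\Z\cap N$ such that, for all $\bar b\in Y$ and $i,l\leq n$,
\begin{align*}
F_{b_l}\subset Z_{il}\quad&\text{and}\quad c_{a_i}\equiv u^0(a_i,a_l)\text{ on }Z_{il},\\
F_{a_l}\subset Z'_{il}\quad&\text{and}\quad c_{b_i}\equiv u^1(a_i,a_l)\text{ on }Z'_{il}.
\end{align*}
\end{itemize}
The set of $N$-profiles is denoted by $S_N$.
\end{defn}

\begin{lem}\label{existence}
$S_N\neq\emptyset$.
\end{lem}

\begin{proof}
Each instance of (P1)--(P3) involves finitely many values of $u$. By compactness, it suffices to satisfy finitely many instances. Let $\bar a=(a_1,\ldots,a_n)$ list without repetitions the elements that occur in them. Let $\J\in N$ be the family of the subsets of $\A^n$ covered by countably many sets of the following kinds:
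\begin{enumerate}
\item $\{\bar b:Z\text{ splits }F_{b_l}\cup F_{b_{l'}}\}$, where $Z\in\Z$ and $F_{a_l}\cup F_{a_{l'}}$ is $N$-small, the case $l=l'$ included;
\item the complement of $\{\bar b:F_{b_l}\subset Z,\ c_{b_i}\equiv k\text{ on }Z\}$, for each given instance $(a_i,a_l,Z,k)$ of (P2);
\item the preimages, under the corresponding coordinate map, of the null sets of each ideal in a given instance of (P3).
\end{enumerate}
By elementarity, a member of $\J\cap N$ is covered by such sets with parameters in $N$, and none of those contains $\bar a$. So $\J$ is an ideal. We start with the positive set $Y\in N$ obtained by removing the sets (2) from $\A^n$. We shrink it twice for each pair $i,l$, keeping it positive and in $N$.

First, the sets $E\subset X$ with $\{\bar b\in Y:x_{b_l}\in E\}\in\J$ form an ideal in $N$. The countable family given by (R2) can be chosen in $N$, and then it is a subset of $N$. Let $Z_{il}$ be a member of it on which $c_{a_i}$ is constant, and let $u^0(a_i,a_l)$ be the constant value. Because the sets (1) are null, $\{\bar b\in Y:F_{b_l}\subset Z_{il}\}$ is positive. We replace $Y$ by this set.

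Second, apply (R3) inside $N$ to the ideal of the sets $E\subset\A$ with $\{\bar b\in Y:b_i\in E\}\in\J$. We get a set $Z'_{il}\in\Z\cap N$ that contains $x_{a_l}$, hence $F_{a_l}$, and a color $k$ such that $\{\bar b\in Y:c_{b_i}\equiv k\text{ on }Z'_{il}\}$ is positive. We replace $Y$ by this set and put $u^1(a_i,a_l)=k$.

The given instances of (P3) are witnessed by the projections of the final $Y$, which are positive by (3). In a given instance of (P2), take any $\bar b\in Y$. Then $F_{b_l}\subset Z\cap Z_{il}$ and $F_{a_l}\subset Z\cap Z'_{il}$, while $c_{a_i}$ and $c_{b_i}$ equal $k$ on $Z$. So $u(a_i,a_l)=(k,k)$.

Finally, let $F_{a_l}\cup F_{a_{l'}}$ be $N$-small. Then $Z'_{il}$ meets $Z'_{il'}$. By (1), there is $\bar b\in Y$ such that $Z_{il}$ does not split $F_{b_l}\cup F_{b_{l'}}$, so $Z_{il}$ meets $Z_{il'}$. Therefore $u(a_i,a_l)=u(a_i,a_{l'})$, which is (P1).
\end{proof}

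\begin{lem}\label{limits}
Suppose that $N_k\subset N$ for $k<\omega$, and that every element of $N$ lies in all but finitely many $N_k$. If $v_k\in S_{N_k}$, then every cluster point $u$ of $(v_k)$ belongs to $S_N$.
\end{lem}

\begin{proof}
An instance of (P1)--(P3) for $N$ is an instance for $N_k$ when $k$ is large, and witnesses in $N_k$ are witnesses in $N$. Take a large $k$ such that $v_k$ and $u$ agree on the finitely many relevant pairs.
\end{proof}

The next step is to select one profile for each model, in such a way that it is approximated by the profiles selected for smaller models. For $E\subset\Omega$, let $\widetilde E$ be the union of the closures of the countable subsets of $E$. We call $E$ \emph{$\omega$-closed} if $\widetilde E=E$, and we note that $\widetilde E$ is always $\omega$-closed. We call $E$ \emph{large} if every element of $H(\theta)$ belongs to some $N$ with $S_N\cap E\neq\emptyset$. By Lemma~\ref{existence}, $\Omega$ is large. Fix a family $\F$ of $\omega$-closed sets, maximal with the property that all its finite intersections are large. It is closed under finite intersections.

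Fix a regular $\lambda$ much larger than $|H(\theta)|$. By a \emph{model} we shall mean a countable $M\prec H(\lambda)$ that contains all the objects fixed so far, including $H(\theta)$ and $\F$. The terms $M$-small and $S_M$ refer to $M\cap H(\theta)$.

\begin{lem}\label{selection}
For each model $M$ there is $u_M\in S_M$ such that $u_M\in\overline{G\cap M}$ for all $G\in\F\cap M$. Moreover, for every $E\subset\Omega$ in $M$,
$$u_M\in E\ \Longrightarrow\ \widetilde E\in\F\ \Longrightarrow\ u_M\in\overline{E\cap M}.$$
\end{lem}

\begin{proof}
Enumerate $\F\cap M=\{G_k:k<\omega\}$ and $M\cap H(\theta)=\{h_k:k<\omega\}$. By elementarity, there are $N_k,v_k\in M$ with $h_0,\ldots,h_k\in N_k$ and $v_k\in S_{N_k}\cap G_0\cap\cdots\cap G_k$. By Lemma~\ref{limits}, any cluster point of $(v_k)$ serves as $u_M$.

Suppose that $u_M\in E$, and let $G\in\F\cap M$. As $G$ is $\omega$-closed, $u_M\in G\cap\widetilde E$. If $G\cap\widetilde E$ were not large, some $h\in M\cap H(\theta)$ would witness this, and $N=M\cap H(\theta)$ would contradict the choice of $h$. So $G\cap\widetilde E$ is large for all $G\in\F\cap M$, and by elementarity for all $G\in\F$. By maximality, $\widetilde E\in\F$.

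For the last implication, each point of $\widetilde E\cap M$ is in the closure of a countable subset of $E$ that belongs to $M$, hence in $\overline{E\cap M}$.
\end{proof}

We fix these points $u_M$, and we write $M<M'$ if $M,u_M\in M'$.

\begin{lem}\label{reflection}
Let $M_1<\cdots<M_k$ be models, and let $W\in M_1$ be a subset of $\Omega^k$ containing $(u_{M_1},\ldots,u_{M_k})$. If $M$ is any model with $W\in M$ and $O$ is a neighborhood of $u_M$, then $W\cap O^k\cap M\neq\emptyset$.
\end{lem}

\begin{proof}
Put $W_k=W$. For $j<k$, let $W_j$ consist of the $s\in\Omega^j$ such that $\widetilde{E_s}\in\F$, where $E_s=\{v:s^\frown v\in W_{j+1}\}$. These sets belong to $M$ and to every $M_j$. Apply the first implication of Lemma~\ref{selection} to $M_k,\ldots,M_1$ in turn. It gives $(u_{M_1},\ldots,u_{M_j})\in W_j$ for all $j$, so the empty sequence is in $W_0$. By the second implication, applied to $M$, we can successively choose $v_1,\ldots,v_k\in O\cap M$ with $(v_1,\ldots,v_j)\in W_j$.
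\end{proof}

\section{The partition theorem}\label{sectionmain}

For $I\subset m$, let $\mathbb P_I$ be the set of pairs $p=(\M_p,A_p)$, where $\M_p$ is a finite $<$-chain of models, $A_p$ is a finite subset of $\A$, and
\begin{itemize}
\item[(C1)] every $a\in A_p\setminus M$ is $M$-small, for $M\in\M_p$;
\item[(C2)] $c_a(F_{a'})\subset I$ for distinct $a,a'\in A_p$;
\item[(C3)] $u_M(a,a')\in I\times I$ for $M\in\M_p$ and $a,a'\in A_p\setminus M$, possibly equal.
\end{itemize}
The order is reverse inclusion in both coordinates. Let $\chi$ be a sufficiently large regular cardinal. The symbol $M^*$ denotes a countable elementary submodel of $H(\chi)$ that contains all the objects defined so far.

\begin{lem}\label{generic}
Let $M=M^*\cap H(\lambda)$. Every $p\in\mathbb P_I$ with $M\in\M_p$ is $(M^*,\mathbb P_I)$-generic. Consequently, $\mathbb P_I$ is proper.
\end{lem}

\begin{proof}
The consequence is clear, because $M$ can be added to any condition in $M^*$. Let $D\in M^*$ be dense and open. Extending $p$, we suppose that $p\in D$, and we look for $q\in D\cap M^*$ compatible with $p$. Write
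$$r=(\M_p\cap M,A_p\cap M),\qquad A_p\setminus M=\{a_1,\ldots,a_n\},$$
and let $M=M_1<\cdots<M_k$ be the remaining models of $p$. Let $D_0$ be the set of all $q\in D$, taken together with enumerations
$$\M_q=\M_r\cup\{M_1^q<\cdots<M_k^q\},\qquad A_q=A_r\cup\{b^q_1,\ldots,b^q_n\},$$
such that $r\in M^q_1$, the models of $r$ precede $M_1^q$, no $b^q_l$ belongs to $M_1^q$, and
$$(\star\star)\qquad F_{b^q_l}\cup F_{a_l}\text{ is $L$-small, for all }L\in\M_r\text{ and }l\leq n.$$
Condition $(\star\star)$ depends on $a_l$ only through the atom of $\Z\cap L$ that contains $F_{a_l}$. By (R1), this atom belongs to $M$. Therefore $D_0\in M^*$, and $p\in D_0$.

We first choose the colors between $p$ and $q$. Let $\I$ consist of the sets $Y\subset\A^n$ for which there is $h\in H(\lambda)$ such that no $q\in D_0$ has $\bar b^q\in Y$ and $h\in M_1^q$. This family belongs to $M\cap H(\theta)$. It is closed under countable unions, since a model that contains a sequence contains its terms. If $Y\in\I\cap M$, a witness $h$ can be found in $M=M_1$, and then $p$ shows that $\bar a\notin Y$. Thus $\I$ is an ideal to which (P3) applies. Let $Y$, $Z_{il}$, $Z'_{il}\in M$ be given by (P3) for $u_M$ and $\bar a$.

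Next we choose the models of $q$. The sets
\begin{align*}
D_1&=\{q\in D_0:\bar b^q\in Y\text{ and }Z_{il},Z'_{il}\in M_1^q\text{ for all }i,l\},\\
W&=\{(u_{M_1^q},\ldots,u_{M_k^q}):q\in D_1\}
\end{align*}
belong to $M^*$, and $W\in M$. As $Y$ is positive, some $q'\in D_1$ has $W\in M_1^{q'}$. Apply Lemma~\ref{reflection} to $M_1^{q'}<\cdots<M_k^{q'}$, and then use the elementarity of $M^*$. We obtain $q\in D_1\cap M^*$ such that
$$(\star\star\star)\qquad u_{M^q_j}(a_i,a_l)=u_M(a_i,a_l)\quad\text{for all }i,l,j.$$

We write $b_l=b_l^q$, and we check that $(\M_p\cup\M_q,A_p\cup A_q)$ is a condition. Since $q\in M^*$, the models of $q$ precede $M$, and $A_q\subset M$. Condition (C1) holds because $M$-small elements are $M_j^q$-small. For (C2), the new pairs are $(a_i,b_l)$ and $(b_i,a_l)$. As $\bar b\in Y$, their colors are the two coordinates of $u_M(a_i,a_l)$, which lie in $I$ by (C3) for $p$. For (C3), there is nothing new at $M_1,\ldots,M_k$, and two cases remain.

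\textbf{Case 1.} The model is some $L\in\M_r$. By $(\star\star)$ and (P1),
$$u_L(a_i,b_l)=u_L(a_i,a_l),\qquad u_L(b_i,a_l)=u_L(b_i,b_l).$$
These values lie in $I\times I$ because $p$ and $q$ are conditions.

\textbf{Case 2.} The model is $L=M_j^q$. The elements outside $L$ are the $a_i$ and some of the $b_l$. Pairs of the form $(b_i,b_l)$ are covered by $q$, and pairs $(a_i,a_l)$ by $(\star\star\star)$. For mixed pairs, remember that $Z_{il},Z'_{il}\in L$. So (P2) shows that both coordinates of $u_L(a_i,b_l)$ equal $u_M^0(a_i,a_l)$, and that both coordinates of $u_L(b_i,a_l)$ equal $u^1_M(a_i,a_l)$. These colors are in $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partition}]
Take $M^*$ and $M$ as above. By (R1), there is an $M$-small $a\notin M$. Let $I=\{u^0_M(a,a),u^1_M(a,a)\}$. Then $p=(\{M\},\{a\})$ belongs to $\mathbb P_I$. Let $\dot A\in M^*$ be the name for the union of the second coordinates of the generic filter. Since $p$ is $(M^*,\mathbb P_I)$-generic, it forces that if $\dot A$ is countable, then $\dot A\subset M^*$. But it also forces $a\in\dot A$, so it forces that $\dot A$ is uncountable.

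Fix a name for an injection of $\omega_1$ into $\dot A$. For each $\xi<\omega_1$, the conditions $q$ that decide its value at $\xi$ to be an element of $A_q$ are dense below $p$. By PFA, some filter meets all these dense sets. The union of its second coordinates is the required set $A$.
\end{proof}

\section{Trees and first countable spaces}\label{sectionfirst}

\begin{proof}[Proof of Theorem~\ref{trees}]
For a node $t$, let $X_t=\{x\in X:t\leq x\}$. Let $\Z$ be the family of these sets, which includes the singletons. Put $\A=X$ and $F_x=\{x\}$. For $y\neq x$, let $c_x(y)$ be the pair formed by $\varphi_x(x\wedge y)$ and the truth value of $x<_{lex}y$, and define $c_x(x)$ arbitrarily. The function $c_x$ is constant on $X_t$ whenever $t\not\leq x$. For $\delta<\omega_1$, let $\Z_\delta$ be the countable cover of $X$ by the sets $X_t$ with $t$ of height $\delta$ and the singletons of smaller height. These covers show that (R1) holds.

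Consider an ideal on $X$. If some $\{x\}$ is positive, then it witnesses (R2), and any $\Z_\delta$ with $\delta$ above the height of $x$ witnesses (R3). Otherwise, every level has a node $t$ with $X_t$ positive. As there is no uncountable branch, some level $\delta$ has two such nodes $t,t'$. Then $\{X_t,X_{t'}\}$ witnesses (R2), and $\Z_\delta$ witnesses (R3).

Theorem~\ref{partition} gives an uncountable set on which $c_x(y)$ takes only two values for $x\neq y$. One of them must occur exactly when $x<_{lex}y$, and the other exactly when $y<_{lex}x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{submetrizable}]
Suppose that $X$ has no uncountable discrete subspace and that every continuous real function on $X$ has countable range. Under PFA, $X$ is hereditarily Lindel\"of by Todorcevic's theorem on S-spaces \cite[Chapter 8]{PP}, and hereditarily separable by \cite{Sz}. It follows that every subspace $E$ of $X$ has a countable $\pi$-base. This is clear if $X$ is first countable. In the other case, the closure of $E$ in the compactum is separable and has countable $\pi$-character, by \v Sapirovski\u\i's theorem \cite[Chapter 3]{Juhasz}.

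Let $\Z$ be the family of closed subsets of $X$. Let $\A$ be the set of pairs $a=(F_a,c_a)$, where $c_a:X\To3$ is continuous and $F_a$ is a set of three points with $c_a(F_a)=3$. We check that this is a rectangular system.

(R1) Since continuous real functions have countable range, $X$ is zero-dimensional. So every closed set is a countable intersection of clopen sets. Countably many clopen sets define a continuous map into the Cantor set, whose range is countable. Hence a countable family of closed sets has countably many atoms. One atom is uncountable, and any three points of it form a set $F_a$.

(R2) Given an ideal on $X$, the union of the null open sets is null, as $X$ is hereditarily Lindel\"of. Its complement $E$ is nonempty, and all nonempty relatively open subsets of $E$ are positive. Take the closures of the members of a countable $\pi$-base of $E$.

(R3) Given an ideal on $\A$, call a closed set good if $c_a$ is constant on it for a positive set of $a$. Let $V$ be the union of the open sets that are covered by countably many good sets. Then $V$ itself is so covered. Suppose that $E=X\setminus V$ is nonempty. Every $c_a$ is constant on some member of a fixed countable $\pi$-base of $E$, so some member $B$ has good closure. Then $V\cup B$ is an open set covered by countably many good sets, a contradiction.

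Let $A$ and $I$ be given by Theorem~\ref{partition}, and pick $k\in3\setminus I$. For $a\in A$, let $y_a$ be the point of $F_a$ with $c_a(y_a)=k$. The open set $c_a^{-1}(k)$ contains no $y_b$ with $b\neq a$. So $\{y_a:a\in A\}$ is an uncountable discrete set, a contradiction.
\end{proof}

\section{Some consequences for compact spaces}\label{sectionclass}

\begin{proof}[Proof of Theorem~\ref{twotoone}]
Let $L$ be such a space, and suppose that it has no such map. Recursively, for $\alpha<\omega_1$, we find points $x^0_\alpha,x^1_\alpha,x^2_\alpha$ and a continuous $h_\alpha:L\To\mathbb R$ such that $h_\alpha(x_\alpha^i)=i$ and
$$h_\beta(x_\alpha^0)=h_\beta(x_\alpha^1)=h_\beta(x_\alpha^2)\quad\text{for }\beta<\alpha.$$
We claim that there are an uncountable $J\subset\omega_1$ and injections $r_i:J\To\mathbb R$, $i<3$, such that
$$r_i(\beta)<r_i(\alpha)\ \Longrightarrow\ |h_\beta(x_\alpha^i)-i|<1/2.$$
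We treat one $i$ at a time. If $\alpha\mapsto x_\alpha^i$ is constant on an uncountable set, any injection works there. Otherwise, by Theorem~\ref{trichotomy}, we may assume that $x^i_\alpha\mapsto r_i(\alpha)$ is an embedding into the real line or the Sorgenfrey line. For each $\beta$ there is a rational $q_\beta>r_i(\beta)$ such that the implication holds when $r_i(\alpha)<q_\beta$. It remains to make $q_\beta$ constant on an uncountable set.

Take small neighborhoods of two condensation points that belong to the range of $(r_0,r_1,r_2)$. They give uncountable $J_0,J_1\subset J$ such that, for each $i$, one of $r_i(J_0)$ and $r_i(J_1)$ lies entirely below the other. We may suppose that $r_i(J_0)$ is the lower one for two values of $i$. Choose $\beta\in J_0$ and $\alpha\in J_1$ with $\beta<\alpha$. The common value $h_\beta(x_\alpha^i)$ is at distance less than $1/2$ from two different integers, which is absurd.
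\end{proof}

The problems of Rudin, MacGibbon and Przymusi\'nski discussed in \cite{GM} are thereby answered within this class, by the usual arguments.

\begin{cor}[PFA]
Let $L$ be a perfectly normal continuous image of a Rosenthal compactum. If $L$ is locally connected, in particular if it is a convex subset of a locally convex space, then it is metrizable. If $L=L_0\times L_1$, then one factor is metrizable.
\end{cor}

\begin{proof}
Let $h$ be given by Theorem~\ref{twotoone}. In the first case, the components of the preimages of the sets of a countable base form a countable base of $L$. In the second, $h$ factors through $h_0\times h_1$, where each $h_i$ maps $L_i$ onto a metrizable space. If neither $h_i$ were injective, $h$ would have a fiber with four points.
\end{proof}

Some axiom is needed here. For $x\in[0,1]^2$ and a unit vector $v$, consider the function on the plane that equals $(y-x)/|y-x|$ at $y\neq x$ and $v$ at $x$. These functions form a Rosenthal compactum. Restrict them to the union of the exterior of the square and a dense Luzin subset of its interior. The resulting continuous image is Filippov's space, which is locally connected, perfectly normal and not metrizable \cite{Filippov}.

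\begin{proof}[Proof of Theorem~\ref{split}]
An uncountable subspace of the Sorgenfrey line has neither a countable network nor an uncountable discrete subspace, and the split interval contains such a space. So (3) implies (2), and (2) implies (1). Under PFA, (2) implies (3) by Theorem~\ref{trichotomy}.

Suppose now that $A\subset K$ is an uncountable set of reals with the Sorgenfrey topology. We may assume that $K=\overline A$, and we apply Lemma~\ref{representation} with a countable dense $D\subset A$. For $f\in A$, choose $z_f\in Z$ such that $f(z_f)=0$ and $g(z_f)=1$ for all $g<f$ in $A$. There are a rational $q$ and an uncountable $B\subset A\cap(-\infty,q)$ such that $g(z_f)<1/3$ whenever $f\in B$ and $g\in A\cap[f,q)$.

Recursively on $s\in2^{<\omega}$, we choose $d_s\in D$, nested uncountable sets $B_s\subset B$ and nested closed sets $C_s\subset Z$ of diameter at most $2^{-|s|}$, with
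$$B_{s^\frown0}<d_s<B_{s^\frown1},\qquad C_s=\overline{\{z_f:f\in B_s\}}.$$
For $\sigma\in2^\omega$, let $z_\sigma$ be the point in $\bigcap_nC_{\sigma|n}$. Let $I_s\subset2^\omega$ be the lexicographic initial segment whose maximum is $s^\frown0^\frown(1,1,\ldots)$. If $\sigma\in I_s$, then $B_{\sigma|n}<d_s$ for large $n$, so $d_s(z_\sigma)\leq1/3$ by continuity. If $\sigma\notin I_s$, we get $d_s(z_\sigma)=1$ in the same way.

Hence $g\mapsto\{\sigma:g(z_\sigma)\leq1/3\}$ maps $\overline{\{d_s:s\in2^{<\omega}\}}$ continuously onto the pointwise closure of $\{I_s:s\in2^{<\omega}\}$. The accumulation points of this family of initial segments form a split interval. So a closed subspace of $K$ maps onto the split interval. By \cite[Theorem 5]{AT}, a Rosenthal compactum with this property contains a copy of the split interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{towers}]
Otherwise, for each $\alpha$ there are three points $x^0_\alpha,x^1_\alpha,x^2_\alpha$ with the same image under $\pi_\alpha$. Choose a continuous $h_\alpha:K\To\mathbb R$ with $h_\alpha(x_\alpha^i)=i$. The set $X$ of all these points is uncountable, because no $\pi_\alpha$ is injective on it. It is first countable and hereditarily Lindel\"of, so Theorem~\ref{submetrizable} gives a continuous function on $X$ with uncountable range. By the hereditary Lindel\"of property, this function depends on countably many coordinates. So there are $\gamma\in C$ and an uncountable $J\subset\omega_1\setminus\gamma$ such that the points $r_\alpha=\pi_\gamma(x^i_\alpha)$, $\alpha\in J$, are distinct.

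Let $H^i_\alpha=\pi_\gamma(\{|h_\alpha-i|\leq1/3\})$. For each $i$, the relation ``$r_\beta\notin H_\alpha^i$ and $r_\alpha\notin H_\beta^i$'' is open. The points $x^i_\alpha$ indexed by a clique form a discrete set. By OCA, we may thus assume that $J$ is free for the three relations. Let $E_\alpha$ be the closed set of the points that lie in at least two of $H_\alpha^0,H^1_\alpha,H^2_\alpha$. Then
$$r_\beta\in E_\alpha\ \text{ or }\ r_\alpha\in E_\beta\qquad\text{for all distinct }\alpha,\beta\in J.$$
Each $E_\alpha$ is countable, because $h_\alpha$ factors through some $K_\delta$ with $\gamma<\delta\in C$.

Discarding countably many points, we may assume that all nonempty open subsets of $R=\{r_\alpha:\alpha\in J\}$ are uncountable. Each $E_\alpha$ then misses a nonempty basic open subset of $R$, and uncountably many of them miss the same one, say $V$. Take $r_\beta\in V$, and then $\alpha\neq\beta$ with $E_\alpha\cap V=\emptyset$ and $r_\alpha\notin E_\beta$. This is a contradiction.
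\end{proof}

An Aronszajn compactum \cite{HK} is a first countable non-metrizable compact $K\subset[0,1]^{\omega_1}$ such that $\pi_\alpha$ has only countably many nontrivial fibers, for a club of ordinals $\alpha$.

\begin{cor}[PFA]
No Aronszajn compactum is perfectly normal.
\end{cor}

\begin{proof}
By Theorem~\ref{towers}, some $\pi_\alpha$ would identify only countably many pairs of points. Countably many further coordinates would separate them, and $K$ would be metrizable.
\end{proof}

\section{Problems}

Our theorems prove the conjectures of Gruenhage and Fremlin only within the classes stated. For a general first countable space, Theorem~\ref{submetrizable} provides a coarser metrizable topology on an uncountable set, and no more. We do not know whether PFA implies that every perfectly normal compact space which is convex, or locally connected, is metrizable.

In Section~\ref{sectionsub}, the essential point was a countable bound on the separation rank, and this came from the underlying Polish space. Do Theorems~\ref{trichotomy} and~\ref{twotoone} hold for the weak$^*$ compact subsets of duals of arbitrary Banach spaces not containing $\ell_1$? Finally, Theorem~\ref{split} deals with only one of the critical spaces of \cite{AT}. It would be interesting to have a similar description, in terms of arbitrary subspaces, of the Rosenthal compacta that omit each of the others.

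\end{document}
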